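\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\supp}{supp}

\title{A gap obstruction to the realization of refinement monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a negative answer to the question of whether every conical refinement monoid with order-unit is the monoid $V(R)$ of finitely generated projective modules over an exchange ring. Our counterexample has cardinality $\aleph_1$ and is constructed in ZFC. It therefore also settles the $\aleph_1$ case of the realization problems for von Neumann regular rings and for $C^*$-algebras of real rank zero. For type monoids, the obstruction can be expressed through non-commutative Stone duality: an equation between types is witnessed by finitely many local bisections of an \'etale category, and we arrange that any such witness would separate a Luzin gap. In particular, our monoid is not the type monoid of a Boolean inverse or restriction semigroup, and here the cardinality $\aleph_1$ is the least possible. The monoid can be chosen to satisfy $3x=x$, or else to have a faithful state. We also construct an interpolation group of cardinality $\aleph_1$ that is not the ordered $K_0$-group of a unit-regular ring.
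\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}

\subsection{Introduction}
This paper has two goals. The first concerns the monoid $V(R)$ of isomorphism classes of finitely generated projective modules over a ring $R$. Von Neumann regular rings and $C^*$-algebras of real rank zero are exchange rings, and for every exchange ring $V(R)$ is a conical refinement monoid \cite{AGOP}. The {\em realization problem} asks which conical refinement monoids occur. It was posed for regular rings by Goodearl \cite{G2}; see \cite{A} for a survey, and \cite{AG,W3} for the versions concerning the other two classes.

On the positive side, regular rings realize all dimension monoids of cardinality at most $\aleph_1$ \cite{GH}, all distributive semilattices of cardinality at most $\aleph_1$ \cite{W2}, and all finitely generated conical refinement monoids \cite{ABP}. See \cite{ABCPV} for more recent work. On the negative side, Wehrung \cite{W1} constructed a dimension monoid of cardinality $\aleph_2$ that no regular ring realizes. Whether all conical refinement monoids of cardinality at most $\aleph_1$ are realized by regular rings is recorded as open in \cite{A,ABP}. Exchange rings realize strictly more: Wehrung \cite{W3} found a monoid of cardinality $\aleph_3$ that comes from an exchange ring, but from no regular ring and no $C^*$-algebra of real rank zero. To our knowledge, no conical refinement monoid of any cardinality had been shown to be beyond the reach of exchange rings. We construct one of cardinality $\aleph_1$.

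The second goal concerns Tarski's monoids of equidecomposability types. These are the type monoids of Boolean inverse semigroups \cite{KLLR,W4} or, equivalently, of ample groupoids. Wehrung \cite{W4} proved that every countable conical refinement monoid arises in this way. The corresponding statement fails at $\aleph_2$ by \cite{W1}, and the case of $\aleph_1$ was left open. Our monoid decides this case too.

The second goal parallels the first. Kudryavtseva and Lawson \cite{KL} showed that Boolean restriction semigroups are the semigroups of compact-open local bisections of Boolean \'etale categories, so that an algebraic element may be studied arrow by arrow. From this point of view, an equation in a type monoid conceals information. The equation says that some mass can be absorbed, whereas a local bisection that witnesses it also says {\em where} the mass goes. We build a monoid with countably many levels, at each of which there are two places to send it. The monoid prescribes the choice, up to finitely many exceptions, along each of $\aleph_1$ sets of levels. Any countably many of these prescriptions can be obeyed together, but no single witness can obey them all. We first carry out this argument in \'etale categories and then give a point-free version for rings, in which idempotents take the place of compact-open sets.

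Two debts should be recorded. Our finite building blocks are regular refinement monoids of the kind studied by Dobbertin \cite{D}. Our way of gluing them is a concrete instance of the condensates of Gillibert and Wehrung \cite{GW}, who developed the general principle that an unliftable diagram yields an unliftable object; in \cite{W3} it is applied to a cube. What is new here is a {\em square} that obstructs all exchange rings. A gap of Luzin \cite{L} then lets us argue directly, without the machinery of \cite{GW}.

We do not settle the realization problem for {\em countable} monoids, for any of the three classes of rings. Our obstruction applies equally to type monoids, and so by Wehrung's theorem it cannot do so.

\subsection{Outline of the paper}
In Section~\ref{s:glue} we associate a refinement monoid with every commutative square of refinement monoids and every pregap of subsets of $\N$. We then single out a square, the {\em zigzag square}, which comes in a finite and in a rational version. The main result of Section~\ref{s:sep} is the following.

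\begin{theorem}[Separation Theorem]\label{th:sep}
Let $M$ be glued from the zigzag square along a pregap. If $M$ is isomorphic to the type monoid of a Boolean restriction semigroup, or to $V(R)$ for an exchange ring $R$, then the pregap is separated.
\end{theorem}

In Section~\ref{s:non} we combine this with Luzin's construction.

\begin{theorem}[Non-realization Theorem]\label{th:main}
There is a conical refinement monoid $M$ with order-unit, of cardinality $\aleph_1$, with the following properties.
\begin{enumerate}
\item $M$ is not isomorphic to $V(R)$ for any exchange ring $R$. In particular, it is realized by no regular ring and by no $C^*$-algebra of real rank zero.
\item $M$ is not isomorphic to the type monoid of any Boolean restriction semigroup. In particular, it is not the type monoid of a Boolean inverse semigroup or of an ample groupoid.
\end{enumerate}
One may choose $M$ to be a directed union of finite refinement monoids and to satisfy the identity $3x=x$. Alternatively, one may choose $M$ to have a faithful state.
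\end{theorem}

These monoids are not cancellative. In Section~\ref{s:canc} we use a different square to show that the theorem of Goodearl and Handelman \cite{GH} does not extend from dimension groups to interpolation groups.

\begin{theorem}[Cancellative Non-realization Theorem]\label{th:canc}
There is an interpolation group with order-unit, of cardinality $\aleph_1$, whose positive cone is not isomorphic to $V(R)$ for any regular ring $R$. In particular, it is not the ordered $K_0$-group of a unit-regular ring.
\end{theorem}

\subsection{Preliminaries}\label{sub:prelim}
We collect the definitions and standard facts that we need. Throughout, `almost all' means `all but finitely many'.

\vspace{0.1cm}

\noindent{\bf Refinement monoids.}
Our monoids of types and of modules are commutative and written additively. We write $x\leq y$ if $x+z=y$ for some $z$. An element $u$ is an {\em order-unit} if every element lies below a multiple of $u$. A monoid is {\em conical} if $x+y=0$ implies $x=y=0$. It has {\em refinement} if whenever $x_1+x_2=y_1+y_2$ there are $z_{ij}$ with $x_i=z_{i1}+z_{i2}$ and $y_j=z_{1j}+z_{2j}$. We write $x\perp y$ if $0$ is the only common lower bound of $x$ and $y$. A {\em faithful state} is a homomorphism to $[0,\infty)$ which sends $u$ to $1$ and vanishes only at $0$. The cancellative conical refinement monoids are the positive cones of the directed interpolation groups.

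\vspace{0.1cm}

\noindent{\bf Exchange rings.}
Rings are unital and modules are right modules. The Jacobson radical of $R$ is $J(R)$. For an idempotent $e$ we write $[e]$ for the class of $eR$ in $V(R)$. If $[R]=x+y$, then there is an idempotent $e$ with $[e]=x$ and $[1-e]=y$.

The ring $R$ is an {\em exchange ring} if for every $r\in R$ there is an idempotent $g\in rR$ with $1-g\in(1-r)R$. Quotients, matrix rings and corners of exchange rings are exchange rings, and $V(R)\cong V(R/J(R))$ for every exchange ring $R$; see \cite{N,AGOP}. A unital $C^*$-algebra is an exchange ring if and only if it has real rank zero \cite[Theorem~7.2]{AGOP}. Regular rings are exchange rings with zero radical. Over a regular ring, the kernel and the image of a homomorphism between finitely generated projective modules are direct summands. If $R$ is unit-regular, then $V(R)\cong K_0(R)^+$. For these facts see \cite{G1}.

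Suppose that $R$ is an exchange ring and that $u=[P]$ is an order-unit of $V(R)$. Then $\mathrm{End}(P)$ is Morita equivalent to $R$. Replacing $R$ by $\mathrm{End}(P)$ modulo its radical, we do not change $V(R)$, and we obtain
\begin{equation}\label{eq:normal}
[R]=u \quad\text{and}\quad J(R)=0.
\end{equation}
This replacement preserves regularity. Passing to a corner of a matrix ring in the same way shows that non-unital rings realize no further monoids with order-unit.

\vspace{0.1cm}

\noindent{\bf \'Etale categories and type monoids.}
A topological category $C=(C_1,C_0)$ is {\em \'etale} if its domain and range maps $\mathbf{d},\mathbf{r}$ are local homeomorphisms and its unit and multiplication maps are open. It is {\em Boolean} if $C_0$ is Hausdorff and has a basis of compact-open sets. A {\em local bisection} is an open subset of $C_1$ on which both $\mathbf{d}$ and $\mathbf{r}$ are injective. By the non-commutative Stone duality of \cite[Section~8]{KL}, the Boolean restriction semigroups are, up to isomorphism, the semigroups of compact-open local bisections of Boolean \'etale categories. Boolean inverse semigroups correspond to Boolean \'etale groupoids, also called ample groupoids.

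Let $S$ be a Boolean restriction semigroup with dual category $C$. Each $s\in S$ induces a homeomorphism $\mathbf{d}(s)\to\mathbf{r}(s)$. An {\em equidecomposition} is a homeomorphism between compact-open subsets of $C_0\times\N$ which locally has the form $(x,i)\mapsto(\gamma(x),i')$, where $\gamma$ is a composite of such induced homeomorphisms and their inverses. The class $[E]$ of a compact-open set $E$ under equidecomposition is its {\em type}. Under disjoint union, the types form the {\em type monoid} of $S$. For inverse semigroups this is the type monoid of \cite{KLLR,W4}. Directly from the definition, only the empty set has type $0$, and if $[E]=x+y$ then $E$ is a disjoint union of clopen sets of types $x$ and $y$.

\subsection{The set-theoretic setting}
By a {\em pregap} we mean an infinite family $(A_\xi)_{\xi\in\Xi}$ of infinite subsets of $\N$, any two of which have finite intersection, together with a partition $\Xi=\Xi_0\sqcup\Xi_1$. It is {\em separated} if there are disjoint sets $S_0,S_1\subseteq\N$ such that $A_\xi\setminus S_j$ is finite whenever $\xi\in\Xi_j$. Otherwise it is a {\em gap}. We include the proof of the following classical result.

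\begin{theorem}[Luzin \cite{L}]\label{th:luzin}
There is a gap with $|\Xi|=\aleph_1$.
\end{theorem}

\begin{proof}
Put $\Xi=\omega_1$, and let the $A_\xi$ with $\xi$ finite be disjoint infinite sets. For infinite $\xi$, list the sets already constructed, without repetition, as $B_0,B_1,\dots$. Choose $k_i\geq i$ in $B_i\setminus(B_0\cup\dots\cup B_{i-1})$, and put $A_\xi=\{k_i\colon i\in\N\}$. Then $k_i\in A_\xi\cap B_i\subseteq\{k_0,\dots,k_i\}$. So the intersections are finite and, for each $m$, only finitely many $\eta<\xi$ satisfy $A_\xi\cap A_\eta\subseteq[0,m]$.

Partition $\omega_1$ into two uncountable sets $\Xi_0,\Xi_1$, and suppose that $S_0,S_1$ separate the resulting pregap. For some $m$, both of the sets
$$\Xi_j'=\{\xi\in\Xi_j\colon A_\xi\setminus S_j\subseteq[0,m]\}$$
are uncountable. Some $\xi\in\Xi_1'$ lies above infinitely many $\eta\in\Xi_0'$. Each of these $\eta$ satisfies $A_\xi\cap A_\eta\subseteq[0,m]$, which is a contradiction.
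\end{proof}

\section{The Gluing Theorem}\label{s:glue}

The goal of this section is to construct the monoids used in the rest of the paper.

\subsection{Refinement monoids from labelled posets}
Let $\Lambda$ be either the semiring $\Q_{\geq0}$ or the semiring $\mathbf{2}=\{0,1\}$ with $1+1=1$. In both, non-zero elements are invertible, and a sum vanishes only if its terms do.

A {\em labelled poset} is a finite poset $\Gamma$ in which every point $p$ carries a finite set of {\em generators} and a finite set of {\em relators}. Different points carry different generators. A relator at $p$ is an integer combination of generators carried by points $p'\leq p$. For an order ideal $H$ of $\Gamma$, let $F(H)$ be the free abelian group on the generators carried by $H$. Let $N(H)$ be the subgroup generated by the relators carried by $H$, and put $G(H)=F(H)/N(H)$. An inclusion $H\subseteq H'$ induces a homomorphism $G(H)\to G(H')$.

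Define $D_\Lambda(\Gamma)$ to be the set of pairs $(q,g)$, where $q\colon\Gamma\to\Lambda$ is a function whose support is an order ideal and $g\in G(\supp q)$. We call $\supp q$ the {\em support} of $(q,g)$. Put
$$(q,g)+(q',g')=(q+q',g+g'),$$
where $g$ and $g'$ are first mapped to $G(\supp q\cup\supp q')$.

\begin{lemma}\label{lem:D}
$D_\Lambda(\Gamma)$ is a countable conical refinement monoid. Every element with support $\Gamma$ is an order-unit.
\end{lemma}

\begin{proof}
It is clearly a countable conical monoid. Let $(q,g)$ have support $\Gamma$, and let $(q',g')$ be arbitrary. For large $m$ we have $mq=q'+q''$, where $q''$ has support $\Gamma$. Then $m(q,g)=(q',g')+(q'',mg-g')$. This proves the second claim.

Now suppose that $(q_1,g_1)+(q_2,g_2)=(q_1',g_1')+(q_2',g_2')$, and denote the four supports by $H_i$ and $H_j'$. Put $q=q_1+q_2$. Define $q_{ij}=q_iq_j'/q$ on $\supp q$, and $q_{ij}=0$ elsewhere. These functions refine the equation $q_1+q_2=q_1'+q_2'$, and $\supp q_{ij}=H_i\cap H_j'$.

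Choose representatives $f_i\in F(H_i)$ of $g_i$ and $f_j'\in F(H_j')$ of $g_j'$. Since $N(H_1\cup H_2)=N(H_1)+N(H_2)$, we may adjust $f_1$ and $f_2$ so that $f_1+f_2=f_1'+f_2'$. Consider a generator carried by a point $p\in\supp q$. The pairs $(i,j)$ with $p\in H_i\cap H_j'$ form a non-empty rectangle, and the generator does not occur in the $f_i$ or $f_j'$ outside the rows and columns of this rectangle. On a non-empty rectangle there is an integer matrix with any prescribed row and column sums having the same total. Applying this to each generator, we obtain $f_{ij}\in F(H_i\cap H_j')$ with $f_i=f_{i1}+f_{i2}$ and $f_j'=f_{1j}+f_{2j}$. The pairs $(q_{ij},f_{ij})$ define the required refinement.
\end{proof}

\subsection{Refinement monoids from squares}
By a {\em square} we mean four countable conical refinement monoids $B,L_0,L_1,T$, each with a non-zero order-unit $u$, and homomorphisms
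$$B\xrightarrow{\ \psi_j\ }L_j\xrightarrow{\ \varphi_j\ }T\qquad(j=0,1)$$
which preserve $u$ and satisfy $\varphi_0\psi_0=\varphi_1\psi_1$. We use the same letter for an element of $B$ and for its images.

Fix a square and a pregap. Topologize $\N\sqcup\Xi$ by making the points of $\N$ isolated and taking the sets $\{\xi\}\cup(A_\xi\setminus[0,m])$ as basic neighbourhoods of $\xi$. This space is Hausdorff and has a basis of compact-open sets. Let $Y=\N\sqcup\Xi\sqcup\{\infty\}$ be its one-point compactification. To each $y\in Y$ we assign a clopen neighbourhood $U_y$ and a monoid $M_y$:
$$\begin{array}{lll}
U_n=\{n\}, & M_n=T & (n\in\N),\\
U_\xi=\{\xi\}\cup A_\xi, & M_\xi=L_j & (\xi\in\Xi_j),\\
U_\infty=Y, & M_\infty=B. &
\end{array}$$
If $y'\in U_y$, then the square provides a homomorphism $M_y\to M_{y'}$, which is the identity when $y'=y$. For $m\in M_y$, let $\widehat m\in\prod_{y'}M_{y'}$ be the function whose values on $U_y$ are the images of $m$, and which vanishes elsewhere.

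The monoid {\em glued from the square along the pregap} is
$$M=\Big\{x\in\prod_{y\in Y}M_y\colon \text{for each } y,\ x \text{ agrees with } \widehat{x(y)} \text{ on a neighbourhood of } y\Big\}.$$
Since the square commutes, every $\widehat m$ belongs to $M$. For $m\in B$ we omit the hat. If $x\in M$ and $U\subseteq Y$ is clopen, then the function $x|_U$ that equals $x$ on $U$ and vanishes elsewhere also belongs to $M$.

We call $x\in M$ {\em finitely supported} if it vanishes outside a finite subset of $\N$. The definition of $M$ has the following immediate consequence.

\begin{lemma}\label{lem:fin}
If $x\in M$ vanishes at $\xi$ and outside $U_\xi$, then $x$ is finitely supported.
\end{lemma}

\begin{theorem}[Gluing Theorem]\label{th:glue}
Every finite subset of $M$ lies in a submonoid which contains $u$ and is isomorphic to a finite product of the monoids $B,L_0,L_1,T$, with $u$ corresponding to $(u,\dots,u)$. Consequently, $M$ is a conical refinement monoid with order-unit $u$. Its cardinality is $|\Xi|$.
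\end{theorem}

\begin{proof}
Let $\Phi\subseteq M$ be finite. Call a clopen neighbourhood $V\subseteq U_y$ of $y$ {\em small} if each $x\in\Phi$ agrees with $\widehat{x(y)}$ on $V$. Choose a small neighbourhood of $\infty$. Its complement is compact, and so contains only finitely many points of $\Xi$. Choose disjoint small neighbourhoods of these points inside the complement. What remains is a finite subset of $\N$, which we split into singletons.

We obtain a partition of $Y$ into small neighbourhoods $V_1,\dots,V_l$ of points $y_1,\dots,y_l$. The homomorphism
$$M_{y_1}\times\dots\times M_{y_l}\to M,\qquad (m_1,\dots,m_l)\mapsto\sum_i\widehat{m_i}|_{V_i},$$
is injective because $y_i\in V_i$. It sends $(u,\dots,u)$ to $u$, and its image contains $\Phi$. This proves the first claim, and the second follows. The space $Y$ has $|\Xi|$ clopen sets, so $|M|\leq|\Xi|$. Equality holds because the elements $u|_{U_\xi}$ are distinct.
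\end{proof}

\subsection{The zigzag square}\label{sub:zigzag}
Let $T=D_\Lambda(\Gamma)$, where $\Gamma$ is the poset $1>2<3>4<5$ with the following labels:
$$\begin{array}{l|ccccc}
\text{point} & 1 & 2 & 3 & 4 & 5\\ \hline
\text{generator} & & g & & h & \\
\text{relator} & g & 2g & g-h & 2h & h
\end{array}$$
Consider the order ideals $H=\{2,3,4\}$, $H_0=\{1,2\}$ and $H_1=\{4,5\}$, with characteristic functions $\chi$, $\chi_0$ and $\chi_1$. The group $G(H)$ has order two and is generated by $g$. The groups $G(H\cup H_0)$, $G(H\cup H_1)$ and $G(\Gamma)$ are trivial.

Let $B$ be the monoid associated with a two-element chain, whose lower point carries a generator $g$ and the relator $2g$, and whose upper point carries the relator $g$. We write its elements as triples $(\alpha,\beta,\varepsilon)$, where $\alpha,\beta\in\Lambda$ are the values at the lower and upper points. Here $\varepsilon\in\Z/2\Z$ if $\alpha\neq0=\beta$, and $\varepsilon=0$ otherwise. Put
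$$a=(1,0,1),\qquad b=(1,0,0),\qquad k=(1,1,0),\qquad u=(1+1,1,0).$$

Let $L_0=L_1=B\times\Lambda$, and define
\begin{align*}
\psi_j(\alpha,\beta,\varepsilon)&=((\alpha,\beta,\varepsilon),\beta),\\
\varphi_j((\alpha,\beta,\varepsilon),\gamma)&=\big(\alpha\chi+\beta(\chi+\chi_{1-j})+\gamma(\chi+\chi_j),\ \varepsilon g\big).
\end{align*}
The map $\varphi_j$ is additive because the group in the second coordinate is trivial as soon as $\beta$ or $\gamma$ is non-zero. The composite $\varphi_j\psi_j$ does not depend on $j$. By Lemma~\ref{lem:D}, $u$ and its images are order-units. We call this the {\em zigzag square}. Finally, put $d=(0,1)$ and $d'=(u,0)$ in $L_j$, and $c_j=(\chi_j,0)$ in $T$.

\begin{lemma}\label{lem:zigzag}
The zigzag square has the following properties.
\begin{enumerate}[\rm (Z1)]
\item In $B$ we have $u=k+a=k+b$.
\item In $L_j$ we have $u=d+d'$, $d\perp d'$ and $a,b\leq d'$.
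\item In $T$ we have $c_0\perp c_1$, $\varphi_j(d)=b+c_j$ and $\varphi_j(d')=3b+c_{1-j}$.
\item Let $y\in T$ lie below a multiple of $b$, or below both $\varphi_0(d')$ and $\varphi_1(d')$. Then $y+a\neq y+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(Z1), (Z2) and the equations in (Z3) are read off from the definitions. Supports increase with the order, and $H_0\cap H_1=\varnothing$, so $c_0\perp c_1$. In either case of (Z4), the support of $y$ is contained in $H$. In $T$ we have $a=(\chi,g)$ and $b=(\chi,0)$. Hence $y+a$ and $y+b$ both have support $H$, and their second coordinates differ by the non-zero element $g$ of $G(H)$.
\end{proof}

\section{The Separation Theorem}\label{s:sep}

The goal of this section is to prove Theorem~\ref{th:sep}. Unless stated otherwise, $M$ is glued from the zigzag square along a fixed pregap. For $\xi\in\Xi_j$, regard $d$ and $d'$ as elements of $M_\xi$, and put
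$$d_\xi=\widehat d,\qquad d_\xi'=\widehat{d'}+u|_{Y\setminus U_\xi}.$$
From (Z2) and Lemma~\ref{lem:fin} we obtain the following.

\begin{lemma}\label{lem:dxi}
Let $\xi\in\Xi_j$.
\begin{enumerate}
\item $u=d_\xi+d_\xi'$ and $a,b\leq d_\xi'$.
\item Every common lower bound of $d_\xi$ and $d_\xi'$ is finitely supported.
\item If $n\in A_\xi$, then $d_\xi(n)=\varphi_j(d)$ and $d_\xi'(n)=\varphi_j(d')$.
\end{enumerate}
\end{lemma}

\subsection{The Separation Theorem: \'etale categories}

\begin{proposition}\label{prop:cat}
If $M$ is the type monoid of a Boolean restriction semigroup, then the pregap is separated.
\end{proposition}

\begin{proof}
Let $C$ be the dual category, and choose a compact-open set $X\subseteq C_0\times\N$ of type $u$. By (Z1), there are clopen sets $D_a,D_b\subseteq X$ of types $a,b$ and an equidecomposition
$$\theta\colon X\setminus D_b\to X\setminus D_a.$$
For a clopen set $E\subseteq X$, let $\partial E$ be the clopen set of those $x\in X\setminus D_b$ for which exactly one of $x$ and $\theta(x)$ lies in $E$. The types of $\partial E\cap E$ and of $\partial E\setminus E$ are common lower bounds of $[E]$ and $[X\setminus E]$.

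For $n\in\N$, choose a clopen set $X_n\subseteq X$ of type $u|_{\{n\}}$ whose complement has type $u|_{Y\setminus\{n\}}$. These two types have no non-zero common lower bound. Hence $\partial X_n=\varnothing$, and so $\theta(X_n\setminus D_b)=X_n\setminus D_a$. For any clopen $E\subseteq X$, the type of $E\cap X_n$ vanishes away from $n$ and that of $E\setminus X_n$ vanishes at $n$. Therefore
\begin{equation}\label{eq:level}
[E\cap X_n]=[E]|_{\{n\}}.
\end{equation}

Let $S_j$ be the set of all $n$ for which there is a clopen set $E\subseteq X_n\setminus D_b$ with
$$\theta(E)=E\quad\text{and}\quad[X_n\setminus E](n)=\varphi_j(d').$$
We show that $S_0$ and $S_1$ separate the pregap.

Let $\xi\in\Xi_j$. Choose a clopen set $E\subseteq X$ of type $d_\xi$ whose complement has type $d_\xi'$. By Lemma~\ref{lem:dxi}, the sets $\partial E$, $E\cap D_a$ and $E\cap D_b$ have finitely supported types. By \eqref{eq:level}, they are disjoint from $X_n$ for almost all $n$. For these $n$, the map $\theta$ permutes $E\cap X_n$. If in addition $n\in A_\xi$, then $[X_n\setminus E](n)=\varphi_j(d')$. Thus $A_\xi\setminus S_j$ is finite.

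Suppose that $n\in S_0\cap S_1$, with witnesses $E_0$ and $E_1$. Then $\theta$ permutes $E_0\cup E_1$, and this set meets neither $D_a$ nor $D_b$. So $K=X_n\setminus(E_0\cup E_1)$ contains $X_n\cap D_a$ and $X_n\cap D_b$, and $\theta(K\setminus D_b)=K\setminus D_a$. Putting $y=[K\setminus D_b](n)$, we obtain
$$y+b=[K](n)=y+a.$$
But $y$ lies below both $\varphi_0(d')$ and $\varphi_1(d')$. This contradicts (Z4).
\end{proof}

\subsection{The Separation Theorem: exchange rings}
We now replace $\theta$ by an element $s$ of a ring, and $E$ by an idempotent $e$. The condition $\theta(E)=E$ becomes the invertibility of
$$s_e=ese+1-e.$$
The first lemma takes the place of our estimate for $\partial E$.

\begin{lemma}\label{lem:rad}
Let $R$ be an exchange ring, $I$ an ideal, and $e,f\in R$ idempotents. Assume that $I$ contains every idempotent $g$ with $[g]\leq[e]$ and $[g]\leq[f]$. Then the image of $eRf$ in $R/I$ lies in $J(R/I)$. In particular, if $J(R)=0$ and $[e]\perp[f]$, then $eRf=0$.
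\end{lemma}

\begin{proof}
Let $x\in eRf$ and $r\in R$. Choose an idempotent $g\in xrR$ with $1-g\in(1-xr)R$. Since $gR\subseteq eR$, we have $[g]\leq[e]$. Left multiplication by $gx$ maps $fR$ onto $gR$, so $[g]\leq[f]$. Hence $g\in I$, and $1-xr$ is right invertible modulo $I$. As $r$ was arbitrary, $x+I\in J(R/I)$. For the last claim, take $I=0$.
\end{proof}

\begin{lemma}\label{lem:levels}
Let $M$ be glued from any square, and let $R$ be an exchange ring with $V(R)=M$ which satisfies \eqref{eq:normal}. For each $n\in\N$ there is a central idempotent $z_n$ such that $R_n=z_nR$ is an exchange ring with zero radical and $V(R_n)\cong T$. Under this isomorphism, $[Pz_n]=[P](n)$ for every finitely generated projective $R$-module $P$.
\end{lemma}

\begin{proof}
Choose an idempotent $z_n$ with $[z_n]=u|_{\{n\}}$ and $[1-z_n]=u|_{Y\setminus\{n\}}$. It is central by Lemma~\ref{lem:rad}, so $R_n$ is a direct factor of $R$. The monoid $V(R_n)$ consists of the elements of $M$ below a multiple of $[z_n]$, and evaluation at $n$ identifies it with $T$. Finally, $[P]=[Pz_n]+[P(1-z_n)]$, and the second summand vanishes at $n$.
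\end{proof}

We come to the key step. The ring $R/W$ in its proof may have a non-zero radical, and so we cannot obtain central idempotents in $R/W$ by applying Lemma~\ref{lem:rad} there. This is the reason for the shape of the zigzag: the relation $c_0\perp c_1$ holds already in $V(R)$.

\begin{lemma}[Exclusion Lemma]\label{lem:excl}
Let $R$ be an exchange ring with $V(R)=T$ which satisfies \eqref{eq:normal}. Let $s,t\in R$ satisfy
$$sts=s,\qquad[1-ts]=b,\qquad[1-st]=a.$$
For $j=0,1$, let $e_j$ be an idempotent with $[e_j]=\varphi_j(d)$ and $[1-e_j]=\varphi_j(d')$. Then $s_{e_0}$ and $s_{e_1}$ are not both invertible.
\end{lemma}

\begin{proof}
Put $w=1-ts$ and $W=RwR$. Choose idempotents $f_j$ with $[f_j]=c_j$, and put $I_j=W+Rf_jR$. By (Z3) and Lemma~\ref{lem:rad}, we have $f_0Rf_1=f_1Rf_0=0$. Therefore
\begin{equation}\label{eq:prod}
I_0I_1+I_1I_0\subseteq W.
\end{equation}
An idempotent $e$ of class $mb+c_j$ lies in $I_j$, because $eR$ is the image of a homomorphism $(wR)^m\oplus f_jR\to R$. So (Z3) gives $e_0,1-e_1\in I_0$ and $e_1,1-e_0\in I_1$.

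By \eqref{eq:prod}, the sets $e_jR(1-e_j)$ and $(1-e_j)Re_j$ lie in $W$, and so do the elements $e_0e_1$ and $(1-e_0)(1-e_1)$. Thus, modulo $W$, the idempotents $e_0,e_1$ are central and complementary. It follows that
$$s_{e_0}s_{e_1}\equiv(se_0+e_1)(se_1+e_0)\equiv s\pmod W.$$

Suppose that both $s_{e_j}$ are invertible, and put $s'=(s_{e_0}s_{e_1})^{-1}s$. Regard elements of $R$ as endomorphisms of the right module $R$. Like $s$, the endomorphism $s'$ has projective kernel and cokernel, of classes $b$ and $a$. Since $s'-1\in RwR$, there are a module $P=(wR)^m$ and homomorphisms $\gamma\colon R\to P$ and $\beta\colon P\to R$ with $s'=1+\beta\gamma$. Invertible row and column operations transform the endomorphism
$$\begin{pmatrix}1&-\beta\\ \gamma&1\end{pmatrix}$$
of $R\oplus P$ into $(1+\beta\gamma)\oplus1$, and also into $1\oplus(1+\gamma\beta)$. Hence the endomorphism $1+\gamma\beta$ of $P$ also has projective kernel and cokernel, of classes $b$ and $a$. Its image $Q$ is therefore a direct summand of $P$, and
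$$[Q]+a=[P]=[Q]+b.$$
Since $[Q]\leq mb$, this contradicts (Z4).
\end{proof}

\begin{proposition}\label{prop:ring}
If $M\cong V(R)$ for an exchange ring $R$, then the pregap is separated.
\end{proposition}

\begin{proof}
We may assume that $V(R)=M$ and that \eqref{eq:normal} holds. Let $z_n$ and $R_n$ be as in Lemma~\ref{lem:levels}. By (Z1), the module $R$ has two isomorphic direct summands, with complements of classes $b$ and $a$. An isomorphism between them and its inverse give $s,t\in R$ with
$$sts=s,\qquad[1-ts]=b,\qquad[1-st]=a.$$

Let $S_j$ be the set of all $n$ for which $R_n$ contains an idempotent $e$ such that
$$[e]=\varphi_j(d),\qquad[z_n-e]=\varphi_j(d'),\qquad ese+z_n-e\text{ is invertible in }R_n.$$
The Exclusion Lemma, applied to $z_ns$ and $z_nt$, shows that $S_0\cap S_1=\varnothing$.

Let $\xi\in\Xi_j$, and choose an idempotent $e\in R$ with $[e]=d_\xi$ and $[1-e]=d_\xi'$. Consider the ideal
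$$I=\{r\in R\colon z_nr=0\text{ for almost all }n\}.$$
By Lemma~\ref{lem:levels}, it contains every idempotent whose class is finitely supported. The classes of $1-e$, $1-ts$ and $1-st$ all lie below $d_\xi'$. So, by Lemmas~\ref{lem:dxi} and~\ref{lem:rad}, the sets $eR(1-e)$, $eR(1-ts)$ and $eR(1-st)$ map into $J(R/I)$. Now
\begin{align*}
t_es_e&=1-e(1-ts)e-et(1-e)se,\\
s_et_e&=1-e(1-st)e-es(1-e)te.
\end{align*}
Both products are therefore invertible modulo $I$, and hence so is $s_e$. Choose $v\in R$ such that $vs_e-1$ and $s_ev-1$ lie in $I$. Then $z_nv$ is an inverse of $z_ns_e$ in $R_n$ for almost all $n$. For such $n\in A_\xi$, part (3) of Lemma~\ref{lem:dxi} shows that the idempotent $z_ne$ witnesses $n\in S_j$. Thus $A_\xi\setminus S_j$ is finite.
\end{proof}

Propositions~\ref{prop:cat} and~\ref{prop:ring} together prove Theorem~\ref{th:sep}.

\section{The Non-realization Theorem}\label{s:non}

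It remains to assemble the results of the previous sections.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $M$ be glued from the zigzag square along the gap of Theorem~\ref{th:luzin}. By the Gluing Theorem, $M$ is a conical refinement monoid with order-unit, of cardinality $\aleph_1$. By the Separation Theorem, it has properties (1) and (2).

Take $\Lambda=\mathbf{2}$. All the groups that occur in the zigzag square are finite and are annihilated by $2$. So its four monoids are finite and satisfy $3x=x$. By the Gluing Theorem, $M$ is a directed union of finite refinement monoids and satisfies the same identity.

Take instead $\Lambda=\Q_{\geq0}$. For $(q,g)\in T$ put $|(q,g)|=\sum_pq(p)$, and for $x\in M$ put
$$\sigma(x)=\sum_{n\in\N}2^{-n}|x(n)|.$$
The series converges because $x$ takes only finitely many values. The set $\N$ is dense in $Y$, and the maps in the square send non-zero elements to non-zero elements. Hence $\sigma(x)>0$ whenever $x\neq0$, and $\sigma/\sigma(u)$ is a faithful state.
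\end{proof}

Every countable conical refinement monoid is the type monoid of a Boolean inverse semigroup \cite{W4}, and every finitely generated one is realized by a regular ring \cite{ABP}. We therefore obtain the following.

\begin{corollary}\mbox{}
\begin{enumerate}
\item The least cardinality of a conical refinement monoid that is not the type monoid of a Boolean inverse semigroup is $\aleph_1$.
\item The class of monoids realized by exchange rings is not closed under directed unions of its finite members. The same is true for regular rings.
\end{enumerate}
\end{corollary}

\begin{remark}
{\em The identity $3x=x$ in Theorem~\ref{th:main} cannot be strengthened to $2x=x$. A refinement monoid satisfying $2x=x$ is a distributive semilattice, and those of cardinality $\aleph_1$ are realized by regular rings \cite{W2}.}
\end{remark}

\section{The cancellative setting}\label{s:canc}

In this section we prove Theorem~\ref{th:canc}. Over a regular ring, direct summands can be intersected just as clopen sets can, and this makes a second square available. Throughout, $\Lambda=\Q_{\geq0}$.

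Let $T=D_\Lambda(\Gamma)$, where $\Gamma$ is now the poset $1>2<3$ with the following labels:
$$\begin{array}{l|ccc}
\text{point} & 1 & 2 & 3\\ \hline
\text{generator} & g_0 & h & g_1\\
\text{relator} & 2g_0-h & & 2g_1-h
\end{array}$$
Put $H_0=\{1,2\}$ and $H_1=\{2,3\}$, with characteristic functions $\chi_0$ and $\chi_1$, and put $\omega=\chi_0+\chi_1$. The groups $G(\{2\})$, $G(H_0)$ and $G(H_1)$ are infinite cyclic. They embed in $G(\Gamma)\cong\Z\oplus\Z/2\Z$, in which $\tau=g_0-g_1$ has order two. It follows that $T$ is cancellative and that, for $x,y\in T$,
\begin{equation}\label{eq:tf}
2x=2y\ \text{ and }\ \supp x\neq\Gamma\quad\Longrightarrow\quad x=y.
\end{equation}

Let $B=\{(0,0)\}\cup(\Q_{>0}\times\Z/2\Z)$, which is the monoid of a one-point labelled poset. Put $u=(1,0)$ and $v=(1,1)$, so that $2u=2v$. Let $L_0=B\times B$ and $L_1=\Lambda\times\Lambda$, and define
\begin{align*}
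\psi_0(x)&=(x,x), & \varphi_0((\alpha,\varepsilon),(\alpha',\varepsilon'))&=((\alpha+\alpha')\omega,(\varepsilon+\varepsilon')\tau),\\
\psi_1(\alpha,\varepsilon)&=(2\alpha,2\alpha), & \varphi_1(\alpha,\alpha')&=(\alpha\chi_0+\alpha'\chi_1,0).
\end{align*}
Both composites send $(\alpha,\varepsilon)$ to $(2\alpha\omega,0)$. So we have a square of cancellative monoids. Each $L_j$ is a product of two factors, and we write $u=u_{j0}+u_{j1}$ and $v=v_{j0}+v_{j1}$ for the corresponding decompositions in $L_j$.

Let $R$ be a regular ring with $V(R)=T$, and let $\theta\colon P^2\to Q^2$ be an isomorphism, where $P$ and $Q$ are finitely generated projective modules. We say that $\theta$ {\em splits on side $j$} if there are decompositions $P=P_0\oplus P_1$ and $Q=Q_0\oplus Q_1$ such that
$$[P_i]=\varphi_j(u_{ji}),\qquad[Q_i]=\varphi_j(v_{ji}),\qquad\theta(P_i^2)=Q_i^2\qquad(i=0,1).$$

\begin{lemma}[Cancellative Exclusion Lemma]\label{lem:excl2}
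The isomorphism $\theta$ does not split on both sides.
\end{lemma}

\begin{proof}
Suppose that $P_i,Q_i$ give a splitting on side $0$ and that $P_i',Q_i'$ give one on side $1$. Put $K=P_0\cap P_0'$ and $K'=Q_0\cap Q_0'$. The module $K$ is the kernel of the projection $P_0\to P_1'$. By regularity, $K$ and $P_0/K$ are finitely generated projective modules with $[K]\leq[P_0']$ and $[P_0/K]\leq[P_1']$. Their classes thus have supports contained in $H_0$ and $H_1$, respectively. Similarly, $K'$ and $Q_0/K'$ are finitely generated projective.

Since $K^2=P_0^2\cap(P_0')^2$, we have $\theta(K^2)=(K')^2$. Hence
$$2[K]=2[K']\quad\text{and}\quad2[P_0/K]=2[Q_0/K'].$$
By \eqref{eq:tf}, we get $[K]=[K']$ and $[P_0/K]=[Q_0/K']$. Adding these equations gives $[P_0]=[Q_0]$. But $[P_0]=(\omega,0)$ and $[Q_0]=(\omega,\tau)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:canc}]
Let $M$ be glued from this square along the gap of Theorem~\ref{th:luzin}. By the Gluing Theorem, $M$ is a cancellative conical refinement monoid with order-unit, of cardinality $\aleph_1$. It is therefore the positive cone of an interpolation group with order-unit of the same cardinality.

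Suppose that $M=V(R)$ for a regular ring $R$. We may assume \eqref{eq:normal}. Let $z_n$ be as in Lemma~\ref{lem:levels}. Choose modules $P,Q$ of classes $u,v$ and an isomorphism $\theta\colon P^2\to Q^2$. Let $S_j$ be the set of all $n$ for which the restriction $(Pz_n)^2\to(Qz_n)^2$ of $\theta$ splits on side $j$. By Lemma~\ref{lem:excl2}, the sets $S_0$ and $S_1$ are disjoint.

Let $\xi\in\Xi_j$, and regard $u_{ji}$ and $v_{ji}$ as elements of $M_\xi$. There is a decomposition $P=P_0\oplus P_1\oplus P_2$ whose summands have classes $\widehat{u_{j0}}$, $\widehat{u_{j1}}$ and $u|_{Y\setminus U_\xi}$. Decompose $Q$ in the same way, using $v$. For $i\neq l$, the image of the component $P_i^2\to Q_l^2$ of $\theta$ is finitely generated projective, and its class lies below both $2[P_i]$ and $2[Q_l]$. This class vanishes at $\xi$ and outside $U_\xi$, so it is finitely supported by Lemma~\ref{lem:fin}.

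Hence, for almost all $n$, the off-diagonal components of $\theta$ vanish on $(Pz_n)^2$, and so $\theta((P_iz_n)^2)=(Q_iz_n)^2$ for each $i$. If in addition $n\in A_\xi$, then $P_2z_n=Q_2z_n=0$, and the remaining summands give a splitting on side $j$. Thus $A_\xi\setminus S_j$ is finite. We have separated the gap, which is impossible.
\end{proof}

\end{document}
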